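\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Claim}[Theorem]{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\MN}[1]{\overline{#1}}
\newcommand{\pos}{\langle\sigma\rangle}
\newcommand{\nec}{[\sigma]}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Comp}{\mathit{Comp}(\Sigma_{1},\Pi_{1})}
\newcommand{\Opens}{\mathcal{O}_{\!f}}
\newcommand{\set}[1]{\{\,#1\,\}}

\title{A Short Proof of the Completion Theorem\\ for Free Modal $\mu$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Santocanale proved that the MacNeille-Dedekind completion of a free
modal $\mu$-algebra is again a modal $\mu$-algebra, and that the
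embedding into it preserves the operations of the class $\Comp$. We
give a short, self-contained proof of this theorem and of the two
facts behind it: (i) the diamonds have right adjoints, (ii) least
fixed points of $\Sigma_{1}$-operations, with arbitrary parameters,
are the joins of their finite approximants.

Both facts come from one inequality, satisfied by the map that rounds
an element up into a suitable finite Boolean subalgebra. This
inequality replaces the theory of $\Opens$-adjoints of finite type.
The completeness theorem for the modal $\mu$-calculus is not used.
\end{abstract}

\section*{Introduction}

In an algebraic model of the modal $\mu$-calculus \cite{kozen}, the
element $\mu_{x}.f$ is only required to be the least $x$ such that
$f(x) \leq x$. It lies above each approximant $f^{n}(\bot)$, but the
axioms do not say that
\begin{align}
  \label{eq:constr}
  \mu_{x}.f & = \bigvee_{n \geq 0} f^{n}(\bot)\,.
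\end{align}
The difference matters when the algebra is enlarged. New prefixed
points may then appear below $\mu_{x}.f$, and this cannot happen if
\eqref{eq:constr} holds and the enlargement preserves $f$ and existing
joins.

Santocanale \cite{san} established \eqref{eq:constr} for the
$\Sigma_{1}$-operations of a free modal $\mu$-algebra. He deduced his
main theorem: the embedding of such an algebra into its
MacNeille-Dedekind completion preserves the class $\Comp$. His proof
develops a calculus of generalized adjoints, the $\Opens$-adjoints of
finite type, and computes their covering sets for the cover modality.
It then carries \eqref{eq:constr} through three classes of systems of
equations, and returns from systems to terms by a Beki\v{c} property
for joins of approximants.

The same adjoints underlie the completeness theorems for flat fixed
point logics of Santocanale and Venema \cite{sv} and of Schr\"oder and
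Venema \cite{schv}. Direct model constructions are known for flat
disjunctive connectives \cite{enqvist} and for the continuous fragment
\cite{rv}, but these do not cover all of $\Sigma_{1}$. As noted in
\cite{san}, one can also obtain \eqref{eq:constr}, for every term,
from Walukiewicz's completeness theorem \cite{wal} and the finite
model property \cite{se}. This moves the work into the completeness
theorem, whose proofs, including the reconstructions
\cite{esv,tamura}, rely on disjunctive normal forms and infinite
games.

Our aim is to prove Santocanale's theorem, in full, by a short
argument. Let $B$ be a finite Boolean subalgebra and let $c(x)$ be the
least element of $B$ above $x$. Suppose that a monotone map $G$
satisfies
\begin{align*}
  G(c(x)) & \leq c(G(x))
\end{align*}
at its approximants. The increasing sequence $c(G^{n}(\bot))$ must
repeat a value, and by the inequality that value is a prefixed point
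of $G$. So every element of $B$ that bounds the approximants also
bounds the least fixed point. We show that, in a free algebra, any
finitely many elements lie in a $B$ for which this inequality holds of
certain conjunctions of modalities (Theorem \ref{theo:property}). One
application of the subset construction reduces a guarded system of
equations to such conjunctions, and the remaining steps are direct
inductions.

Several ingredients are borrowed. The one-point extension in Lemma
\ref{lemma:point} is a variant of a construction in \cite{san}, and
the reduction of the theorem to Claims \ref{claim:adj} and
\ref{claim:constr} is taken from there. The subset construction is
that of Arnold and Niwi\'nski \cite[Chapter 9]{AN}; its use for
proving \eqref{eq:constr} is again due to \cite{san}. Lemma
\ref{lemma:closed} combines the Fischer-Ladner closure \cite{fl} with
Kozen's elimination of unguarded variables \cite{kozen}, and working
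in the resulting finite algebra goes back to Kozen and Parikh
\cite{kp}. All of these steps are proved below. What is new, to our
knowledge, is Theorem \ref{theo:property} and the way it is used:
covering sets, finite type, uniform families, the cover modality and
the Beki\v{c} property for approximants are no longer needed.

\tableofcontents

\section{Notation, background}

\subsection*{Terms and algebras}

Fix a finite set $\Act$ of actions. Terms are given by
\begin{align*}
  t & ::= x \mid \top \mid t \land t \mid \neg t \mid \pos t \mid \mu_{x}.t\,,
\end{align*}
where $\sigma \in \Act$, and $\mu_{x}.t$ may be formed only if $t$ is
positive in $x$. A term is \emph{positive} (\emph{negative}) in $x$ if
every free occurrence of $x$ lies under an even (odd) number of
negations. The symbols $\bot$, $\vee$, $\nec$ and $\nu$ are defined by
duality. Substitution is always capture-avoiding.

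A \emph{modal algebra} is a Boolean algebra with operations $\pos$
that preserve finite joins. It is a \emph{modal $\mu$-algebra} if all
terms can be interpreted in it, with $\mu_{x}.t$ denoting the least
prefixed point of $x \mapsto t$. A term positive in $x$ is monotone in
$x$, and a least prefixed point is a fixed point. Morphisms are the
maps that preserve all terms. Every complete modal algebra is a modal
$\mu$-algebra, by Tarski's theorem \cite{tarski}.

Throughout, $\F$ is the modal $\mu$-algebra freely generated by an
arbitrary set $P$. Thus every element of $\F$ is the value of a term
at generators, and every map from $P$ to a modal $\mu$-algebra extends
uniquely to a morphism. A \emph{polynomial} is a term in which some
free variables have been replaced by elements of $\F$, its
\emph{coefficients}.

The \emph{$\Sigma_{1}$-terms} are built from variables and the
constants $\top$, $\bot$, $p$, $\neg p$ (for $p \in P$) by means of
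$\land$, $\vee$, $\pos$, $\nec$ and $\mu$. The \emph{$\Pi_{1}$-terms}
use $\nu$ in place of $\mu$. The class $\Comp$ is the closure under
composition of the operations denoted by these two kinds of terms.

\subsection*{Boolean algebras}

We use three textbook facts about a Boolean algebra $A$, see
\cite{birkhoff}.
\begin{enumerate}
\item[(B1)] Call a Boolean morphism $A \to 2$ a \emph{point}. If every
  point that sends $x$ to $\top$ also sends $y$ to $\top$, then
  $x \leq y$.
\item[(B2)] Meets distribute over existing joins. Hence, if two
  increasing sequences have joins $x$ and $y$, their termwise meet has
  join $x \land y$.
\item[(B3)] The MacNeille-Dedekind completion $\MN{A}$ is a complete
  Boolean algebra having $A$ as a subalgebra. Each of its elements is
  both a join and a meet of elements of $A$, and the inclusion
  preserves existing joins.
\end{enumerate}

\subsection*{Simultaneous fixed points}

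The following form of Beki\v{c}'s principle \cite{bekic} is all we need.

\begin{Lemma}
  \label{lemma:bekic}
  Let $Z$ be finite, and let the components of
  $G : \F^{Z} \to \F^{Z}$ be polynomials positive in the unknowns.
  Then $G$ has a least prefixed point.
\end{Lemma}
\begin{proof}
  We use induction on $|Z|$. Write $G(y,z) = (g(y,z),H(y,z))$, where
  $y$ is a single unknown, and put $m(z) = \mu_{y}.g(y,z)$. The map
  $z \mapsto H(m(z),z)$ has a least prefixed point $z_{0}$, and
  $(m(z_{0}),z_{0})$ is a prefixed point of $G$. If $(y,z)$ is another
  one, then $m(z) \leq y$, so $H(m(z),z) \leq z$. Therefore
  $z_{0} \leq z$ and $m(z_{0}) \leq y$.
\end{proof}

\section{The completion theorem, overview}

The result to be proved is Theorem 3.1 of \cite{san} (in the numbering
of the arXiv version), with the completion identified as in that
paper.

\begin{Theorem}
  \label{theo:main}
  Let $\F$ be a free modal $\mu$-algebra. The operations $\pos$ extend
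  to the MacNeille-Dedekind completion $\MN{\F}$ so that $\MN{\F}$ is
  a complete modal $\mu$-algebra and the inclusion $\F \to \MN{\F}$ is
  an embedding of modal algebras that preserves every operation in
  $\Comp$.
\end{Theorem}

It rests on two statements about $\F$ alone, proved in Sections
\ref{sec:property} and \ref{sec:sigma} respectively.

\begin{Claim}
  \label{claim:adj}
  For $\sigma \in \Act$ and $b \in \F$ there is $r_{\sigma}(b) \in \F$
  such that, for all $x \in \F$, $\pos x \leq b$ if and only if
  $x \leq r_{\sigma}(b)$.
\end{Claim}

\begin{Claim}
  \label{claim:constr}
  Let $t(x)$ be a $\Sigma_{1}$-term whose other free variables have
  been given arbitrary values in $\F$. Then
  $\mu_{x}.t = \bigvee_{n \geq 0} t^{n}(\bot)$ in $\F$.
\end{Claim}

\begin{proof}[Proof of Theorem \ref{theo:main} from the Claims]
  For $\xi \in \MN{\F}$ define
  \begin{align*}
    \pos \xi & = \bigvee \set{\pos a \mid a \in \F,\ a \leq \xi}\,.
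  \end{align*}
  This extends the operation of $\F$. For $b \in \F$, Claim
  \ref{claim:adj} and (B3) show that $\pos \xi \leq b$ if and only if
  $\xi \leq r_{\sigma}(b)$. Hence, for any family $(\xi_{i})$, the
  elements $\pos \bigvee_{i} \xi_{i}$ and $\bigvee_{i} \pos \xi_{i}$
  have the same upper bounds in $\F$, and so are equal. Thus $\MN{\F}$
  is a complete modal algebra, hence a modal $\mu$-algebra, and $\F$
  is a modal subalgebra of it.

  We show by induction that $\Sigma_{1}$-terms are preserved. Only
  $\mu_{x}.t$ needs an argument. Give its free variables values in
  $\F$, and let $m$ be its value in $\F$. The two interpretations of
  $t$ agree on $\F$, so $m$ is a prefixed point of $t$ in $\MN{\F}$.
  Any prefixed point in $\MN{\F}$ bounds all the $t^{n}(\bot)$, whose
  join in $\MN{\F}$ is $m$ by Claim \ref{claim:constr} and (B3). So
  $m$ is also the value of $\mu_{x}.t$ in $\MN{\F}$.

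  A $\Pi_{1}$-operation has the form
  $\neg t(\neg x_{1},\ldots,\neg x_{k})$ for a $\Sigma_{1}$-term $t$,
  so it is preserved too. Finally, composites of preserved operations
  are preserved.
\end{proof}

\section{An inequality in free modal $\mu$-algebras}
\label{sec:property}

\subsection*{Points with prescribed successors}

Freeness allows us to make a point at which the generators take given
values, and whose $\sigma$-successors are, informally, all the points
of a given element $y_{\sigma}$.

\begin{Lemma}
  \label{lemma:point}
  Let $\lambda : P \to 2$, and let $y_{\sigma} \in \F$ for
  $\sigma \in \Act$. There is a point $\chi$ of $\F$ that extends
  $\lambda$ and satisfies, for all $\sigma$ and all $x \in \F$,
  \begin{align*}
    \chi(\pos x) = \top & \iff x \land y_{\sigma} \neq \bot\,.
  \end{align*}
\end{Lemma}
\begin{proof}
  Let $\delta_{\sigma}(x) \in 2$ be the truth value of
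  $x \land y_{\sigma} \neq \bot$. The map $\delta_{\sigma}$ preserves
  finite joins, so $\pos(x,w) = (\pos x,\delta_{\sigma}(x))$ makes the
  Boolean algebra $\F \times 2$ a modal algebra.

  By induction, every term can be interpreted in $\F \times 2$ and is
  preserved by the first projection. For the case $\mu_{x}.t$, fix the
  values of the other variables. Then $t$ acts as a monotone map
  $(x,w) \mapsto (t'(x),\psi(x,w))$, where $t'$ is the corresponding
  polynomial over $\F$. Put $m = \mu_{x}.t'$ and
  $w_{0} = \psi(m,\bot)$. Whether $w_{0}$ is $\bot$ or $\top$, we have
  $\psi(m,w_{0}) \leq w_{0}$, so $(m,w_{0})$ is a prefixed point. If
  $(x,w)$ is another one, then $m \leq x$ and
  $w_{0} \leq \psi(x,w) \leq w$. So $(m,w_{0})$ interprets
  $\mu_{x}.t$.

  Thus $p \mapsto (p,\lambda(p))$ extends to a morphism
  $\F \to \F \times 2$. Its first component fixes $P$, so is the
  identity. Its second component $\chi$ therefore satisfies
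  $\chi(\pos x) = \delta_{\sigma}(x)$.
\end{proof}

\subsection*{Closed subalgebras}

\begin{Definition}
  A \emph{closed subalgebra} is a finite Boolean subalgebra $B$ of
  $\F$ each of whose elements is a Boolean combination of generators
  and of elements $\pos b$ with $\sigma \in \Act$ and $b \in B$.
\end{Definition}

The elements $\pos b$ themselves are not required to lie in $B$.

\begin{Lemma}
  \label{lemma:closed}
  Every finite subset of $\F$ is contained in a closed subalgebra.
\end{Lemma}
\begin{proof}
  For a set $T$ of terms, a \emph{$T$-form} is a Boolean combination
  of variables and of terms $\pos s$ with $s \in T$. Call two terms
  equal if they denote the same operation on $\F$. We find, for each
  term $t$, a finite set $T$ such that
  \begin{enumerate}
  \item[(a)] $t$ equals a $T$-form that is positive (negative) in
    every variable in which $t$ is positive (negative);
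  \item[(b)] every member of $T$ equals a $T$-form.
  \end{enumerate}
  For variables and $\top$ take $T = \emptyset$. For $\neg$ keep the
  same set, for $\land$ take the union, and for $\pos t$ add $t$ to
  the set found for $t$.

  Now let $m = \mu_{x}.t$, and let $T$ be the set found for $t$. In
  the form given by (a), replace by $\bot$ the occurrences of $x$
  outside the terms $\pos s$. The result $g$ is positive in $x$ and
  satisfies $g(x) \leq t(x) \leq x \vee g(x)$. Hence $g(m) \leq m$,
  and then
  \begin{align*}
    t(g(m)) & \leq g(m) \vee g(g(m)) = g(m)\,,
  \end{align*}
  which gives $m = g(m)$. Put $T' = \set{s[m/x] \mid s \in T}$. The
  term $g[m/x]$ is a $T'$-form, and it has the polarities required in
  (a) because $g$ is positive in $x$. By (b) for $T$, each member of
  $T'$ equals a Boolean combination of $m$ and of $T'$-forms.
  Replacing $m$ by $g[m/x]$ gives (b) for $T'$.

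  Finally, write the given elements as the values of terms $t_{i}$
  under an assignment that sends each variable to a generator or to
  $\bot$. The values of the $t_{i}$ and of the members of their sets
  $T_{i}$ generate a finite Boolean subalgebra, which is closed by (a)
  and (b).
\end{proof}

\subsection*{Rounding up}

Given a closed subalgebra $B$, let $c(x)$ be the least element of $B$
above $x \in \F$. The map $c$ is monotone. Since $x \leq \neg b$ is
equivalent to $c(x) \leq \neg b$ for $b \in B$, we have
\begin{align}
  \label{eq:meets}
  b \land x \neq \bot & \iff b \land c(x) \neq \bot
  \qquad (b \in B,\ x \in \F)\,.
\end{align}

\begin{Theorem}
  \label{theo:property}
  Let $B$ be a closed subalgebra and $a \in B$. For each
  $\sigma \in \Act$, let $y_{\sigma} \in \F$ and let $X_{\sigma}$ be a
  finite set of elements below $y_{\sigma}$. Then
  \begin{align*}
    a \land \bigwedge_{\sigma}
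    \Bigl(\nec c(y_{\sigma}) \land \bigwedge_{x \in X_{\sigma}} \pos c(x)\Bigr)
    & \;\leq\;
    c\Bigl(a \land \bigwedge_{\sigma}
    \Bigl(\nec y_{\sigma} \land \bigwedge_{x \in X_{\sigma}} \pos x\Bigr)\Bigr)\,.
  \end{align*}
\end{Theorem}
\begin{proof}
  Write the inequality as $L \leq c(R)$, and let $\varphi$ be a point
  with $\varphi(L) = \top$. We shall find a point $\chi$ that agrees
  with $\varphi$ on $B$ and has $\chi(R) = \top$. Then
  $\varphi(c(R)) = \chi(c(R)) = \top$, and (B1) concludes the proof.

  The elements $e \in B$ with $\varphi(\nec e) = \top$ form a filter
  of $B$. Let $e_{\sigma}$ be its least element, and note that
  $e_{\sigma} \leq c(y_{\sigma})$. For $b \in B$ we have
  $\varphi(\nec \neg b) = \top$ exactly when $e_{\sigma} \leq \neg b$,
  that is,
  \begin{align}
    \label{eq:phi}
    \varphi(\pos b) = \top & \iff b \land e_{\sigma} \neq \bot\,.
  \end{align}
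  Let $\chi$ be given by Lemma \ref{lemma:point}, applied to the
  restriction of $\varphi$ to $P$ and to the elements
  $e_{\sigma} \land y_{\sigma}$. For $b \in B$, \eqref{eq:meets} and
  $e_{\sigma} \leq c(y_{\sigma})$ give
  \begin{align*}
    \chi(\pos b) = \top
    & \iff b \land e_{\sigma} \land y_{\sigma} \neq \bot
    \iff b \land e_{\sigma} \neq \bot\,.
  \end{align*}
  So $\chi$ and $\varphi$ agree on the generators and on the elements
  $\pos b$ with $b \in B$. As $B$ is closed, they agree on $B$. In
  particular $\chi(a) = \top$.

  Next, $\chi(\nec y_{\sigma}) = \top$ because $\neg y_{\sigma}$ is
  disjoint from $e_{\sigma} \land y_{\sigma}$. If $x \in X_{\sigma}$,
  then $c(x) \land e_{\sigma} \neq \bot$ by \eqref{eq:phi}, so
  $x \land e_{\sigma} \neq \bot$ by \eqref{eq:meets}. Since
  $x \leq y_{\sigma}$, this says that $\chi(\pos x) = \top$. Hence
  $\chi(R) = \top$.
\end{proof}

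\subsection*{The diamonds have right adjoints}

\begin{proof}[Proof of Claim \ref{claim:adj}]
  Choose a closed subalgebra $B$ containing $b$, and put
  \begin{align*}
    r_{\sigma}(b) & = \bigvee \set{e \in B \mid \pos e \leq b}\,.
  \end{align*}
  This join is finite, so $\pos r_{\sigma}(b) \leq b$, and
  $x \leq r_{\sigma}(b)$ implies $\pos x \leq b$. Conversely, suppose
  that $\pos x \leq b$. Theorem \ref{theo:property}, with $a$ and all
  the $y_{\tau}$ equal to $\top$ and with a single diamond, gives
  $\pos c(x) \leq c(\pos x) \leq b$. Hence
  $x \leq c(x) \leq r_{\sigma}(b)$.
\end{proof}

\section{Solving systems of equations by iteration}

\begin{Definition}
  A \emph{system} is a map $f : \F^{X} \to \F^{X}$, with $X$ finite,
  whose components $f_{i}(x)$ are built by $\land$ and $\vee$ from
  elements of $\F$ and from the expressions $x_{j}$, $\pos x_{j}$ and
  $\nec x_{j}$. It is \emph{guarded} if the bare expressions $x_{j}$
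  are not used. It is \emph{constructive} if
  $\bigvee_{n \geq 0} f^{n}(\bot)$ exists and is a fixed point of $f$.
\end{Definition}

\subsection*{Guarded systems}

The map $c$ need not preserve meets. We therefore give each meet of
unknowns a name of its own, so that it is rounded as a whole.

\begin{Proposition}
  \label{prop:guarded}
  Every guarded system is constructive.
\end{Proposition}
\begin{proof}
  Let $f : \F^{X} \to \F^{X}$ be guarded, and let $Z$ be the set of
  nonempty subsets of $X$. For $x \in \F^{X}$ define
  $x^{\sharp} \in \F^{Z}$ by
  $x^{\sharp}_{S} = \bigwedge_{j \in S} x_{j}$. For any
  $z \in \F^{Z}$, we read $z_{\emptyset}$ as $\top$.

  \smallskip
  \emph{The subset system.}
  Let $S \in Z$. By distributivity, and because $\nec$ preserves
  finite meets, $f(x)^{\sharp}_{S}$ is a finite join of expressions
  \begin{align*}
    a \land \bigwedge_{\sigma}
    \Bigl(\nec x^{\sharp}_{E_{\sigma}} \land
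    \bigwedge_{j \in D_{\sigma}} \pos x_{j}\Bigr)\,,
  \end{align*}
  where $a \in \F$ and $D_{\sigma},E_{\sigma} \subseteq X$ do not
  depend on $x$. Define $G_{S}(z)$, for $z \in \F^{Z}$, as the join of
  the corresponding expressions
  \begin{align}
    \label{eq:joinand}
    a \land \bigwedge_{\sigma}
    \Bigl(\nec z_{E_{\sigma}} \land
    \bigwedge_{j \in D_{\sigma}} \pos z_{E_{\sigma} \cup \{j\}}\Bigr)\,.
  \end{align}
  The modal identity
  $\nec y \land \pos y' = \nec y \land \pos (y \land y')$ shows that
  the resulting map $G : \F^{Z} \to \F^{Z}$ satisfies
  \begin{align}
    \label{eq:commute}
    G(x^{\sharp}) & = f(x)^{\sharp}\,.
  \end{align}
  Put $u^{n} = f^{n}(\bot)^{\sharp}$, so that $u^{n} = G^{n}(\bot)$.
  By Lemma \ref{lemma:bekic}, $G$ has a least prefixed point $m$, and
  $u^{n} \leq m$ for all $n$.

  \smallskip
  \emph{The join of the $u^{n}$ is $m$.}
  Fix $S \in Z$ and let $b \in \F$ bound all the $u^{n}_{S}$. Choose a
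  closed subalgebra $B$ that contains $b$ and the coefficients of $G$,
  and let $c$ act on vectors componentwise. Since
  $u^{n}_{E \cup \{j\}} \leq u^{n}_{E}$ and $c(\top) = \top$, Theorem
  \ref{theo:property} applies to each expression \eqref{eq:joinand} at
  $z = u^{n}$. It yields
  \begin{align*}
    G(c(u^{n})) & \leq c(G(u^{n})) = c(u^{n+1})\,.
  \end{align*}
  The sequence $c(u^{n})$ increases in the finite set $B^{Z}$, so
  $c(u^{N+1}) = c(u^{N})$ for some $N$. Then $c(u^{N})$ is a prefixed
  point of $G$, and $m_{S} \leq c(u^{N}_{S}) \leq b$.

  \smallskip
  \emph{Back to $f$.}
  Define $w \in \F^{X}$ by $w_{j} = m_{\{j\}}$. We have just shown
  that $w = \bigvee_{n} f^{n}(\bot)$. By (B2),
  $w^{\sharp} = \bigvee_{n} u^{n} = m$. Now \eqref{eq:commute} gives
  $f(w)^{\sharp} = G(m) = m = w^{\sharp}$, and the components at
  singletons read $f(w) = w$.
\end{proof}

\subsection*{From guarded to arbitrary systems}

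\begin{Proposition}
  \label{prop:systems}
  Every system is constructive.
\end{Proposition}
\begin{proof}
  Write $f(x) = h(x,x)$, where $h(y,x)$ is obtained by renaming the
  bare occurrences of each $x_{j}$ as $y_{j}$. Define
  \begin{align*}
    h_{0}(x) & = \bot\,, & h_{l+1}(x) & = h(h_{l}(x),x)\,.
  \end{align*}
  These guarded systems form an increasing sequence. Their components
  are lattice combinations of one finite stock of coefficients and
  modal expressions, and a finitely generated distributive lattice is
  finite. So $h_{k+1} = h_{k}$ for some $k$; call this system $g$.

  By Proposition \ref{prop:guarded}, $w = \bigvee_{n} g^{n}(\bot)$
  exists and $g(w) = w$. Then
  \begin{align*}
    f(w) & = h(g(w),w) = g(w) = w\,,
  \end{align*}
  so $w$ bounds all the $f^{n}(\bot)$. On the other hand, if
  $x \leq f(x)$, then $h_{l}(x) \leq f^{l}(x)$ by induction on $l$.
  Hence $g^{n}(\bot) \leq f^{kn}(\bot)$ for all $n$, and $w$ is the
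  least upper bound of the $f^{n}(\bot)$.
\end{proof}

\section{From systems to $\Sigma_{1}$-operations}
\label{sec:sigma}

It remains to compare the approximants of a term with those of the
system formed by its subterms.

\begin{proof}[Proof of Claim \ref{claim:constr}]
  Treat the constants of $t$ and the values of its other free
  variables as coefficients. Rename the bound variables so that they
  differ from $x$ and none is bound twice. For a bound variable $y$,
  let $\mu_{y}.t_{y}$ be the subterm that binds it, and put
  $t_{x} = t$. Let $X$ consist of $x$, the bound variables and the
  subterms of $t$. Define a system $f : \F^{X} \to \F^{X}$ by
  \begin{align*}
    f_{r \land s}(w) & = w_{r} \land w_{s}\,, &
    f_{\pos r}(w) & = \pos w_{r}\,, &
    f_{y}(w) & = w_{t_{y}}\,, \\
    f_{r \vee s}(w) & = w_{r} \vee w_{s}\,, &
    f_{\nec r}(w) & = \nec w_{r}\,, &
    f_{\mu_{y}.t_{y}}(w) & = w_{y}\,,
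  \end{align*}
  and $f_{a}(w) = a$ for a coefficient $a$. The clause for $f_{y}$
  includes the case $y = x$. By Proposition \ref{prop:systems},
  $w = \bigvee_{n} f^{n}(\bot)$ exists and is a fixed point of $f$.

  \smallskip
  \emph{We have $\mu_{x}.t \leq w_{x}$.}
  Give each variable $y$ the value $w_{y}$. By induction, each
  $r \in X$ then has value at most $w_{r}$. The only case that is not
  immediate is $r = \mu_{y}.t_{y}$. There the value of $t_{y}$ is at
  most $w_{t_{y}} = w_{y}$, so $w_{y}$ is a prefixed point of $t_{y}$,
  and the value of $r$ is at most $w_{y} = w_{r}$. Taking $r = t$ we
  get $t(w_{x}) \leq w_{t} = w_{x}$, whence $\mu_{x}.t \leq w_{x}$.

  \smallskip
  \emph{We have $f^{n}(\bot)_{x} \leq t^{n}(\bot)$.}
  For $a \in \F$, give $x$ the value $a$. Then, working from the
  outermost binders inwards, give each bound variable $y$ the value of
  $\mu_{y}.t_{y}$. Let $v(a) \in \F^{X}$ list the resulting values of
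  the members of $X$. The map $v$ is monotone, since
  $\Sigma_{1}$-terms are positive in all their variables. By the fixed
  point equations, $f(v(a))$ agrees with $v(a)$ at every coordinate
  other than $x$, and at $x$ it equals $t(a)$. So
  $f(v(a)) \leq v(t(a))$ whenever $a \leq t(a)$. By induction
  $f^{n}(\bot) \leq v(t^{n}(\bot))$, and the coordinate $x$ gives the
  stated inequality.

  \smallskip
  Thus every upper bound of the $t^{n}(\bot)$ lies above
  $w_{x} = \bigvee_{n} f^{n}(\bot)_{x}$, and so above $\mu_{x}.t$. As
  $\mu_{x}.t$ is itself an upper bound, it is their join.
\end{proof}

Both Claims are now established, and with them Theorem \ref{theo:main}.

\end{document}
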